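\documentclass[a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\Succ}{succ}
\DeclareMathOperator{\First}{First}
\DeclareMathOperator{\Last}{Last}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{ext}
\DeclareMathOperator{\Tp}{tp}

\newcommand*{\Ptime}{\mathsf{P}}
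\newcommand*{\Np}{\mathsf{NP}}
\newcommand*{\Conp}{\mathsf{coNP}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cG}{\mathcal{G}}
\newcommand*{\cM}{\mathcal{M}}
\newcommand*{\cT}{\mathcal{T}}
\newcommand*{\cX}{\mathcal{X}}
\newcommand*{\cY}{\mathcal{Y}}
\newcommand*{\fG}{\mathfrak{G}}
\newcommand*{\fK}{\mathfrak{K}}

\title{Every Decision Problem Is Equivalent to the CSP\\of an $\omega$-Categorical Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
    We prove that every decision problem is polynomial-time Turing equivalent to the constraint satisfaction problem (CSP) of an $\omega$-categorical undirected graph.
    For problems that are themselves non-trivial CSPs, over any template with a finite signature, the equivalence holds under many-one reductions.
    In particular, if $\Ptime\neq\Np$, then some $\omega$-categorical structure has a CSP that lies in $\Np$ but is neither in $\Ptime$ nor $\Np$-complete.
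    The existence of such a structure had been open since the work of Bodirsky and Grohe in 2008.

    The construction lets a successor relation count modulo $2^{k+1}$ inside certain parts of an instance that cannot be separated by $k$ elements.
    These parts are preserved by homomorphisms and, unlike cliques, can be found in polynomial time.
\end{abstract}

\section{Introduction}
For a structure $\cM$ with a finite relational signature, the constraint satisfaction problem $\Csp(\cM)$ is to decide whether a given finite structure admits a homomorphism to the \emph{template} $\cM$.
If the template is finite, then this problem is in $\Ptime$ or $\Np$-complete, as shown by Hell and Ne\v{s}et\v{r}il \cite{hell1990} for undirected graphs and by Bulatov \cite{bulatov2017} and Zhuk \cite{zhuk2020} in general.
With arbitrary infinite templates, on the other hand, one obtains every decision problem up to polynomial-time Turing equivalence \cite{grohe2008}.
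A central task is therefore to find out which properties of an infinite template restrict the complexity of its CSP.

The property most often assumed is \emph{$\omega$-categoricity}.
For a countably infinite structure it means that the automorphism group has finitely many orbits of $n$-tuples for each $n$ \cite[Theorem~7.3.1]{hodges1993}.
Under this assumption the polymorphisms of a template determine the complexity of its CSP \cite{nesetril2006}, which has led to dichotomies for the first-order reducts of $(\mathbb{Q},<)$ \cite{kara2010} and of many other structures.
The Bodirsky--Pinsker conjecture \cite{pongracz2021} predicts a dichotomy for all first-order reducts of finitely bounded homogeneous structures.
All of these templates are $\omega$-categorical, and their CSPs are in $\Np$.

Numeric templates usually lie outside this theory.
The dichotomy for first-order reducts of $(\mathbb{Z},<)$, due to Bodirsky, Martin and Mottet \cite{bodirsky2018} and recently corrected and extended to further base structures by Pieper \cite{pieper2026}, has to work with saturated models instead.
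The reason is that the successor relation can count.
\begin{example}\label{exmp:successor}
    Identify the initial vertices of two directed paths, and also their final vertices.
    The result maps homomorphically to $(\mathbb{Z},\Succ)$ if and only if the paths have equal length.
    Hence, in every structure with the same CSP, the paths define infinitely many disjoint non-empty binary relations, and no such structure is $\omega$-categorical.
\end{example}

How much $\omega$-categoricity limits computational complexity has been understood only in part.
There are $\omega$-categorical digraphs with undecidable CSPs \cite{nesetril2006}.
Bodirsky and Grohe \cite{grohe2008} used Henson's digraphs \cite{henson1972} to obtain, assuming $\Ptime\neq\Np$, an $\omega$-categorical CSP that is $\Conp$-intermediate.
Gillibert, Jonu\v{s}as, Kompatscher, Mottet and Pinsker \cite{gillibert2022} found $\omega$-categorical CSPs that are complete for various classes of arbitrarily high complexity, and Guzm\'an-Pro and Rydval \cite{guzman2026} did so for each level of the polynomial hierarchy.
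Bodirsky, Bradley-Williams, Hrushovski and Spiess \cite{spiess2026} showed that even stable $\omega$-categorical templates can have CSPs outside $\Np$.
All of these results are compatible with a dichotomy for the $\omega$-categorical CSPs \emph{inside} $\Np$.
Whether one of those is $\Np$-intermediate is recorded as an open problem in \cite[Question~1]{spiess2026}.

We answer this question by showing that, up to polynomial-time reductions, $\omega$-categoricity imposes no restriction at all.
For a language $L\subseteq\{0,1\}^*$, let
\[L^\wedge\coloneqq\{w_1\#\dots w_m\#\mid m\geq 0\text{ and }w_1,\dots,w_m\in L\}\]
be the problem of deciding whether all words in a list belong to $L$.
Our main result, Theorem~\ref{thm:main}, states that \emph{for every $L$ there is an $\omega$-categorical undirected graph whose CSP is polynomial-time many-one equivalent to $L^\wedge$}.
It follows that the non-trivial many-one degrees of CSPs of $\omega$-categorical graphs are exactly those of arbitrary CSPs (Corollary~\ref{cor:degrees}).
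Together with Ladner's theorem \cite{ladner1975}, it also follows that $\Np$-intermediate $\omega$-categorical CSPs exist unless $\Ptime=\Np$ (Corollary~\ref{cor:intermediate}).
The Bodirsky--Pinsker conjecture itself remains open, but its hypothesis cannot be weakened to $\omega$-categoricity and membership in $\Np$, unless $\Ptime=\Np$.

As in \cite{grohe2008}, we write words on labelled successor paths.
To avoid the phenomenon of Example~\ref{exmp:successor}, a long word may only be read inside a highly connected part of the instance.
The difficulty is to find a suitable notion of high connectivity.
Cliques, which underlie Henson's construction, are hard to find, and this is why that construction leads to $\Conp$.
Ordinary $k$-connected subgraphs are easy to find, but a homomorphism can collapse a large separator to a single element.
Our notion, \emph{$k$-tightness}, is defined in terms of the successor relation itself: a set must stay connected when we keep only the elements whose position lies in one of certain halves of the residues modulo $2^k$.
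If positions are well defined modulo $2^k$, then such a set cannot be separated by $k$ elements.
This allows us to demand that its positions be well defined modulo $2^{k+1}$, which in turn is what the next level needs.
Since every failure of tightness concerns half of all positions, the maximal tight sets can be listed in polynomial time.

\paragraph*{Notation}
We let $\mathbb{N}=\{0,1,2,\dots\}$.
Structures are written $\cA,\cM,\cX,\dots$ and their domains $A,M,X,\dots$; the substructure of $\cA$ induced by $C\subseteq A$ is $\cA|_C$.
We write $\cA\to\cB$ if the set $\Hom(\cA,\cB)$ of homomorphisms is non-empty.
A class of finite structures is \emph{closed under inverse homomorphisms} if, together with $\cB$, it contains every finite $\cA$ with $\cA\to\cB$.
A \emph{graph} is a structure with one symmetric binary relation; loops are allowed unless stated otherwise.
Instances of the CSP of a graph may be assumed to be graphs, because symmetrizing an instance does not change the answer.
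A relation is \emph{pp-definable} if some existentially quantified conjunction of atomic formulas defines it.
The symbols $\leq_m$ and $\equiv_m$ refer to polynomial-time many-one reductions.

\section{Gluing}\label{sec:gluing}
We will specify our template through its class of satisfiable instances.
Bodirsky, Hils and Martin \cite{hils2012} characterized the classes that have an $\omega$-categorical template by a condition in the style of the Myhill--Nerode theorem.
We recall the direction we need, for graphs, and include a proof.
\begin{definition}
    For $n\in\mathbb{N}$, an \emph{$n$-pointed graph} is a finite graph together with an $n$-tuple of not necessarily distinct \emph{distinguished} vertices.
    Homomorphisms of pointed graphs have to respect these tuples.
    If $\cX$ and $\cY$ are $n$-pointed graphs with tuples $\bar{x}$ and $\bar{y}$, then $\cX\oplus\cY$ is the graph obtained from their disjoint union by identifying $x_i$ with $y_i$ for every $i$.
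    Given a class $\fG$ of finite graphs, let
    \[\Ext(\cX)\coloneqq\{\cY\mid\cY\text{ is $n$-pointed and }\cX\oplus\cY\in\fG\}.\]
    We say that $\fG$ has \emph{finite index} if, for each $n$, the map $\Ext$ takes only finitely many values on $n$-pointed graphs.
\end{definition}
\begin{proposition}[see \cite{hils2012}]\label{prop:template}
    Let $\fG$ be a class of finite graphs that contains a non-empty graph, is closed under inverse homomorphisms and disjoint unions, and has finite index.
    Then there is a finite or countably infinite graph $\cM$ such that
    \begin{enumerate}
        \item a finite graph maps homomorphically to $\cM$ iff it belongs to $\fG$, and
        \item for every $n$, the group $\Aut(\cM)$ has finitely many orbits on $M^n$, each of which is pp-definable.
    \end{enumerate}
\end{proposition}
\begin{proof}
    Closure under inverse homomorphisms gives
    \begin{equation}\tag{$*$}\label{eq:antitone}
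        \cX\to\cX'\implies\Ext(\cX')\subseteq\Ext(\cX).
    \end{equation}
    Starting from a non-empty member of $\fG$, we build a sequence of homomorphisms $\cA_0\to\cA_1\to\cdots$ within $\fG$.
    A tuple and its images along the sequence are denoted by the same symbol.
    A \emph{task} consists of some $i\in\mathbb{N}$, a tuple $\bar{a}\in A_i^n$ and an $n$-pointed graph $\cY$, taken up to isomorphism.
    There are countably many tasks, so we can treat each of them at some stage $j\geq i$.
    At that stage we set $\cA_{j+1}\coloneqq(\cA_j,\bar{a})\oplus\cY$ if this graph is in $\fG$, and $\cA_{j+1}\coloneqq\cA_j$ otherwise.

    Let $\cM$ be the direct limit.
    A homomorphism from a finite graph to $\cM$ factors through $\cA_j$ for all large $j$, and so its domain is in $\fG$.
    Conversely, every member of $\fG$ maps to $\cM$ by the tasks with $n=0$ and closure under disjoint unions.

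    For $\bar{a}\in M^n$, let $\Tp(\bar{a})$ be the class of $n$-pointed graphs $\cY$ with $\cY\to(\cM,\bar{a})$.
    Fix a representative of $\bar{a}$ in some $\cA_i$.
    By \eqref{eq:antitone} the classes $\Ext(\cA_j,\bar{a})$ decrease with $j$, and since the index is finite they are eventually constant.
    We claim that their final value is $\Tp(\bar{a})$.
    If $\cY$ belongs to all of them, then it was glued to $\bar{a}$ when the corresponding task was treated.
    If $\cY\in\Tp(\bar{a})$, then for large $j$ we have $\cY\to(\cA_j,\bar{a})$, hence $(\cA_j,\bar{a})\oplus\cY\to\cA_j$ and $\cY\in\Ext(\cA_j,\bar{a})$.
    This proves the claim, and shows that $\Tp$ takes finitely many values on $M^n$.

    Let $\cX_{\bar{a}}\coloneqq(\cA_j,\bar{a})$ for some $j$ at which the final value is attained, and note that $\cX_{\bar{a}}\in\Tp(\bar{a})$.
    If $\cX_{\bar{a}}\in\Tp(\bar{b})$, then \eqref{eq:antitone} and the claim give $\Tp(\bar{b})\subseteq\Tp(\bar{a})$.
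    In particular $\cX_{\bar{b}}\in\Tp(\bar{a})$, and the opposite inclusion follows in the same way.
    Thus,
    \begin{equation}\tag{\dag}\label{eq:isolated}
        \Tp(\bar{a})=\Tp(\bar{b})\iff\cX_{\bar{a}}\to(\cM,\bar{b}).
    \end{equation}
    Suppose that $\Tp(\bar{a})=\Tp(\bar{b})$.
    Then $\bar{a}\mapsto\bar{b}$ is a partial isomorphism, because equality and adjacency of two entries are expressed by pointed graphs.
    For any $c\in M$, forgetting the last entry of the distinguished tuple of $\cX_{\bar{a}c}$ yields a member of $\Tp(\bar{a})=\Tp(\bar{b})$.
    So there is $d\in M$ with $\cX_{\bar{a}c}\to(\cM,\bar{b}d)$, and $\Tp(\bar{a}c)=\Tp(\bar{b}d)$ by \eqref{eq:isolated}.
    By back-and-forth, some automorphism maps $\bar{a}$ to $\bar{b}$.
    Hence, the orbits are the fibres of $\Tp$, and they are pp-definable by \eqref{eq:isolated}.
\end{proof}
Classes definable in monadic second-order logic (MSO) have finite index, which Bodirsky, Kn\"auer and Rudolph \cite{knauer2021} used to obtain $\omega$-categorical templates.
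The underlying fact is the following case of the Feferman--Vaught composition theorem.
\begin{fact}[see \cite{makowsky2004}]\label{fact:composition}
    Let $n,q\in\mathbb{N}$.
    Satisfying the same MSO sentences of quantifier rank at most $q$, with constants for the distinguished vertices, is an equivalence relation with finitely many classes on the $n$-pointed graphs.
    If $\cX$ and $\cX'$ are equivalent, then $\cX\oplus\cY$ and $\cX'\oplus\cY$ satisfy the same MSO sentences of quantifier rank at most $q$, for every $n$-pointed $\cY$.
\end{fact}
Our class will be defined by infinitely many MSO sentences.
It will have finite index because, for each $n$, all but finitely many of them can be checked separately on the two sides of a gluing along $n$ vertices.

\section{Tight sets}\label{sec:tight}
In this section and the next we work with finite structures $\cA$ over the signature $\tau$ that consists of binary symbols $\Succ$ and $E$ and unary symbols $\First$, $\Last$, $P_0$ and $P_1$.
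These symbols may be interpreted arbitrarily; in particular, $\Succ$ need not be a function.
We return to graphs in Section~\ref{sec:graphs}.

The relation $\Succ$ assigns positions to elements.
For $C\subseteq A$, a \emph{run of length $p$ in $C$} is a sequence $a_0,\dots,a_p\in C$ with $a_0\in\First$ and $(a_i,a_{i+1})\in\Succ$ for all $i<p$.
Let $C(p)$ be the set of final elements of such runs, and for $H\subseteq\mathbb{N}$ let $C(H)\coloneqq\bigcup_{p\in H}C(p)$.
We call $C$ \emph{$k$-graded} if
\[C(p)\cap C(q)\neq\emptyset\implies p\equiv q\pmod{2^k}.\]

The relation $E$ measures connectivity.
Two elements $a,b$ are \emph{adjacent} if $(a,b)\in E$ or $(b,a)\in E$, and the words \emph{connected} and \emph{component} refer to this adjacency.
A set $K\subseteq C$ \emph{spans} $C$ if $K$ is non-empty and connected and every element of $C\setminus K$ is adjacent to an element of $K$.
In that case every set between $K$ and $C$ spans $C$ as well.
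\begin{definition}
    For $k,p\in\mathbb{N}$, let $\beta_k(p)\in\mathbb{F}_2^k$ be the vector of the $k$ least significant binary digits of $p$.
    A \emph{$k$-half} is a set of the form $\{p\in\mathbb{N}\mid\lambda(\beta_k(p))=\varepsilon\}$, where $\lambda$ is a non-zero linear form on $\mathbb{F}_2^k$ and $\varepsilon\in\mathbb{F}_2$.
\end{definition}
There are $2^{k+1}-2$ such sets, and every $k$-half is also a $(k+1)$-half.
Each $k$-half is the union of exactly $2^{k-1}$ residue classes modulo $2^k$.
\begin{definition}
    A set $C\subseteq A$ is \emph{$k$-tight} if
    \begin{gather}
        C=C(\mathbb{N})\text{ and }C(2^k-1)\neq\emptyset,\tag{run}\label{eq:run}\\
        C(H)\text{ spans }C\text{ for every $k$-half }H.\tag{span}\label{eq:span}
    \end{gather}
\end{definition}
Whether $C$ is $k$-tight or $k$-graded depends only on $\cA|_C$.
Since initial segments of runs are runs, \eqref{eq:run} implies that $C(0),\dots,C(2^k-1)$ are all non-empty.
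This gives the following.
\begin{observation}\label{obs:size}
    A $k$-tight set is $j$-tight for every $j\leq k$.
    A set that is $k$-tight and $k$-graded has at least $2^k$ elements.
\end{observation}
\begin{lemma}\label{lem:images}
    If $f\in\Hom(\cA,\cB)$ and $C\subseteq A$ is $k$-tight, then $f(C)$ is $k$-tight.
\end{lemma}
\begin{proof}
    Let $D\coloneqq f(C)$.
    Since $f$ maps runs to runs, we have $f(C(p))\subseteq D(p)$ for all $p$, and so $D$ satisfies \eqref{eq:run}.
    Let $H$ be a $k$-half.
    Because $f$ preserves adjacency, $f(C(H))$ spans $D$.
    Hence, so does its superset $D(H)$.
\end{proof}

\subsection{Small separations}
A \emph{separation} of $\cA$ is a pair $(X,Y)$ with $X\cup Y=A$ such that no element of $X\setminus Y$ is adjacent to an element of $Y\setminus X$.
Its \emph{order} is $|X\cap Y|$.
Tightness alone does not rule out separations of small order.
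\begin{example}
    Suppose that $\First=A$, that $\Succ$ is the equality relation, and that $E$ forms a path through $A$.
    Then $A(p)=A$ for all $p$, so $A$ is $k$-tight for every $k$, although each inner vertex of the path disconnects it.
\end{example}
In this example a single element occupies every position.
Gradedness prevents this.
\begin{lemma}\label{lem:inseparable}
    Let $k\geq 1$ and let $(X,Y)$ be a separation of $\cA$ of order at most $k$.
    If $C\subseteq A$ is $k$-tight and $k$-graded, then $C\subseteq X$ or $C\subseteq Y$.
\end{lemma}
\begin{proof}
    Let $s_1,\dots,s_m$, where $m\leq k$, be the elements of $C\cap X\cap Y$.
    By \eqref{eq:run} there are $p_1,\dots,p_m$ with $s_i\in C(p_i)$.
    We claim that some $k$-half $H$ contains none of the $p_i$.
    For $m=0$ any $k$-half will do.
    Otherwise, the vectors $\beta_k(p_i)-\beta_k(p_1)$ generate a subspace of dimension less than $k$, so they are annihilated by a non-zero linear form $\lambda$.
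    We take the $k$-half given by $\lambda$ and $\varepsilon\coloneqq\lambda(\beta_k(p_1))+1$.

    Since $C$ is $k$-graded and $H$ is a union of residue classes modulo $2^k$, the set $C(H)$ is disjoint from $X\cap Y$.
    Being connected, it is contained in $X\setminus Y$ or in $Y\setminus X$, say in the former.
    Every other element of $C$ is adjacent to an element of $C(H)$ and therefore belongs to $X$.
\end{proof}

\subsection{The satisfiable instances}
From now on, fix a language $L\subseteq\{0,1\}^*$.
A set $C\subseteq A$ \emph{spells} the word $w_0\dots w_p$ if there is a run $a_0,\dots,a_p$ in $C$ with $a_p\in\Last$ and $a_i\in P_{w_i}$ for all $i\leq p$.
Let $W_k(C)$ be the set of words $w$ spelled by $C$ with $2\leq|w|<2^{k+1}$.
Note that $W_0(C)=\emptyset$.
\begin{definition}
    A finite $\tau$-structure $\cA$ is \emph{$k$-good} if for every $k$-tight set $C\subseteq A$
    \begin{gather}
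        C\text{ is $(k+1)$-graded},\tag{grad}\label{eq:grad}\\
        |W_k(C)|\leq 1,\tag{uniq}\label{eq:uniq}\\
        W_k(C)\subseteq L.\tag{lang}\label{eq:lang}
    \end{gather}
    Let $\fK_L$ be the class of finite $\tau$-structures that are $k$-good for all $k\in\mathbb{N}$.
\end{definition}
The shift from $k$ to $k+1$ in \eqref{eq:grad} is the essential point: each level supplies the hypothesis of Lemma~\ref{lem:inseparable} for the following one.
\begin{proposition}\label{prop:locality}
    The class $\fK_L$ is closed under inverse homomorphisms and disjoint unions.
    If $(X,Y)$ is a separation of $\cA$ of order at most $n$, then $\cA\in\fK_L$ if and only if
    \begin{enumerate}
        \item\label{item:sides} $\cA|_X\in\fK_L$ and $\cA|_Y\in\fK_L$, and
        \item\label{item:low_levels} $\cA$ is $k$-good for all $k\leq n$.
    \end{enumerate}
\end{proposition}
\begin{proof}
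    Let $f\in\Hom(\cA,\cB)$ with $\cB\in\fK_L$, and let $C\subseteq A$ be $k$-tight.
    By Lemma~\ref{lem:images} the set $D\coloneqq f(C)$ satisfies \eqref{eq:grad}, \eqref{eq:uniq} and \eqref{eq:lang}.
    Since $f(C(p)\cap C(q))\subseteq D(p)\cap D(q)$ and $W_k(C)\subseteq W_k(D)$, so does $C$.
    This proves closure under inverse homomorphisms, and with it the necessity of Items~\ref{item:sides} and~\ref{item:low_levels}.

    Now assume both items.
    We show by induction on $k>n$ that $\cA$ is $k$-good.
    Let $C$ be $k$-tight.
    Then $C$ is $(k-1)$-tight, and as $\cA$ is $(k-1)$-good, $C$ is $k$-graded.
    By Lemma~\ref{lem:inseparable} it is contained in $X$ or in $Y$, and so it satisfies the three conditions by Item~\ref{item:sides}.

    Finally, let $\cA$ be the disjoint union of two members of $\fK_L$ with domains $X$ and $Y$.
    By the case $n=0$ it suffices to show that $\cA$ is $0$-good, i.e., that every $0$-tight set $C$ is $1$-graded.
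    Two runs in $C$ with the same final element lie in the same summand, say in $X$.
    Then $C\cap X$ is $0$-tight and hence $1$-graded, so their lengths have the same parity.
\end{proof}
\begin{lemma}\label{lem:mso}
    For every $k\in\mathbb{N}$ there is an MSO sentence that holds in a finite $\tau$-structure iff it is $k$-good.
\end{lemma}
\begin{proof}
    Given $C$, let $Z_r\coloneqq C(\{p\mid p\equiv r\pmod{2^{k+1}}\})$ for $r\in\mathbb{Z}/2^{k+1}\mathbb{Z}$.
    This is the least family of subsets of $C$ such that $C\cap\First\subseteq Z_0$ and every $\Succ$-edge inside $C$ that starts in $Z_r$ ends in $Z_{r+1}$.
    Hence, the $Z_r$ are MSO-definable from $C$.
    The sets $C(\mathbb{N})$ and $C(H)$, for the finitely many $k$-halves $H$, are unions of some of them, and \eqref{eq:grad} says that they are pairwise disjoint.
    Connectivity is expressible in MSO.
    The statements that $C(2^k-1)\neq\emptyset$ and that $C$ spells a fixed word are first-order in $C$, and only finitely many words are relevant for \eqref{eq:uniq} and \eqref{eq:lang}.
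\end{proof}

\section{Listing the tight sets}\label{sec:algorithm}
We next show that the only obstacle to deciding membership in $\fK_L$ in polynomial time is the language $L$.
As in the classical search for maximal $k$-connected subgraphs \cite{matula1978}, we repeatedly split a set that is not tight into overlapping parts.
Here the overlaps can be large.
We control them with a geometric mean, similar in spirit to the analysis of worst-case optimal join algorithms \cite{ngo2018}.
\begin{lemma}\label{lem:listing}
    Given $k\in\mathbb{N}$ and a $\tau$-structure $\cA$ with $n$ elements, one can compute, in time polynomial in $n$ and $2^k$, a list of $k$-tight sets such that every $k$-tight set is contained in a member of the list.
\end{lemma}
\begin{proof}
    Call a subset of $A$ a \emph{candidate} if it satisfies \eqref{eq:run}.
    For $U\subseteq A$, every run in $U$ is a run in $U(\mathbb{N})$.
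    Hence, if $U$ contains a candidate, then $U(\mathbb{N})$ is the largest candidate contained in $U$.
    If $A(\mathbb{N})$ is not a candidate, we return the empty list.
    If it is a candidate and $k=0$, we return this set alone.
    Otherwise, we build a tree of candidates with root $A(\mathbb{N})$, as follows.

    A node $C$ that is $k$-tight is added to the list and has no children.
    For any other node $C$, choose a $k$-half $H$ such that $C(H)$ does not span $C$.
    Let $K_1,\dots,K_t$ be the components of $C(H)$, and set
    \[U_i\coloneqq K_i\cup\{a\in C\mid a\text{ is adjacent to an element of }K_i\},\qquad C_i\coloneqq U_i(\mathbb{N}).\]
    The children of $C$ are those $C_i$ that are candidates.
    Since $K_i$ is a component of $C(H)$, we have
    \begin{equation}\label{eq:components}
        C_i\cap C(H)\subseteq K_i.
    \end{equation}
    In particular $C_i\subsetneq C$, because otherwise $C(H)=K_i$ would span $C$.
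    So the tree has at most $n$ levels.

    Let $D\subseteq C$ be $k$-tight.
    The set $D(H)\subseteq C(H)$ is connected and thus contained in some $K_i$.
    As it spans $D$, we get $D\subseteq U_i$.
    Since $D$ is a candidate, $C_i$ is a candidate containing $D$.
    Descending from the root, we find that every $k$-tight set is contained in a member of the list.

    To bound the size of the tree, let $h\coloneqq 2^{k-1}$ and
    \[\Phi(C)\coloneqq\prod_{p=0}^{2h-1}|C(p)|^{1/h}.\]
    Every candidate satisfies $1\leq\Phi(C)\leq n^2$.
    Consider a node $C$ that is split using $H$, and let $J\coloneqq\{p\in H\mid p<2h\}$, so that $|J|=h$.
    We have $C_i(p)\subseteq C(p)$ for all $p$.
    For $p\in J$, the sets $C_1(p),\dots,C_t(p)$ are moreover pairwise disjoint by \eqref{eq:components}.
    The inequality of arithmetic and geometric means now yields
    \[\sum_{i=1}^t\frac{\Phi(C_i)}{\Phi(C)}\leq\sum_{i=1}^t\prod_{p\in J}\left(\frac{|C_i(p)|}{|C(p)|}\right)^{1/h}\leq\frac{1}{h}\sum_{p\in J}\sum_{i=1}^t\frac{|C_i(p)|}{|C(p)|}\leq 1.\]
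    Hence, on every level the values of $\Phi$ sum to at most $n^2$, and the tree has at most $n^3$ nodes.

    It remains to bound the work at one node.
    For any $U\subseteq A$, the sets $U(p)$ with $p<2^k$ are computed one after the other.
    The sets $U(\mathbb{N})$ and $U(H)$ are computed by a reachability search in $U\times\mathbb{Z}/2^k\mathbb{Z}$.
    As there are fewer than $2^{k+1}$ halves to try, this takes time polynomial in $n$ and $2^k$.
\end{proof}
\begin{proposition}\label{prop:upper_bound}
    $\fK_L\leq_m L^\wedge$.
\end{proposition}
\begin{proof}
    Let $\cA$ have $n\geq 1$ elements.
    For every $k$ with $2^k\leq n$ we compute the list from Lemma~\ref{lem:listing}, and test \eqref{eq:grad} and \eqref{eq:uniq} for each of its members $C$.
    The first test is a reachability search in $C\times\mathbb{Z}/2^{k+1}\mathbb{Z}$.

    For the second, let $C'\coloneqq C\cap(P_0\cup P_1)$ and $0\leq i<\ell<2^{k+1}$.
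    Some word $w$ of length $\ell$ with $w_i=c$ is spelled by $C$ iff there is an element of $C'(i)\cap P_c$ from which a $\Succ$-walk of length $\ell-1-i$ inside $C'$ leads to $\Last$.
    Thus, we can compute which letters occur at which positions.
    At least two words of length $\ell$ are spelled iff both letters occur at some position; otherwise we can read off the only such word, if there is one.
    So in polynomial time we either find that \eqref{eq:uniq} fails or compute $W_k(C)$.

    If one of the tests fails, then $\cA\notin\fK_L$, and we output the string $0$, which is not in $L^\wedge$.
    Suppose that all tests succeed.
    The conditions \eqref{eq:grad}, \eqref{eq:uniq} and \eqref{eq:lang} pass to subsets, so the first two hold for all $k$-tight sets with $2^k\leq n$.
    Let $m$ be least with $2^m>n$.
    An $m$-tight set would be $(m-1)$-tight and hence $m$-graded, which is impossible by Observation~\ref{obs:size}.
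    So there are no $k$-tight sets with $k\geq m$.
    Therefore, $\cA\in\fK_L$ iff all the words we have computed belong to $L$, and we output the list of these words.
\end{proof}

\section{Encoding words in graphs}\label{sec:graphs}
For the reduction in the other direction we represent a word by a labelled interval of $(\mathbb{Z},\Succ)$.
Over the signature $\tau$ one could take $E$ to be the order of this interval.
In preparation for the passage to graphs, we use a $3$-colourable relation instead.
\begin{definition}
    For a word $w=w_0\dots w_{\ell-1}$ with $\ell\geq 8$, let $\cT_w$ be the $\tau$-structure on $\{0,\dots,\ell-1\}$ with the usual successor relation and
    \[\First\coloneqq\{0\},\quad\Last\coloneqq\{\ell-1\},\quad P_c\coloneqq\{i\mid w_i=c\},\quad E\coloneqq\{(i,j)\mid i-j\notin 3\mathbb{Z}\}.\]
\end{definition}
\begin{lemma}\label{lem:words}
    Let $|w|\geq 8$ and $k\coloneqq\lfloor\log_2|w|\rfloor$.
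    Then the domain of $\cT_w$ is $k$-tight, and $\cT_w\in\fK_L$ iff $w\in L$.
\end{lemma}
\begin{proof}
    Let $C$ be the domain.
    We have $C(p)=\{p\}$ for $p<|w|$, which gives \eqref{eq:run}.
    A $k$-half $H$ contains $2^{k-1}$ of the numbers below $2^k$, and $2^{k-1}>\lceil 2^k/3\rceil$ because $k\geq 3$.
    Hence, $C(H)$ contains two numbers that differ modulo $3$.
    These two numbers already span $C$, and so $C$ is $k$-tight.

    Since $w\in W_k(C)$, it follows that $\cT_w\in\fK_L$ implies $w\in L$.
    Conversely, every subset of $C$ is $j$-graded for all $j$ and spells no word other than $w$.
    Thus, $w\in L$ implies $\cT_w\in\fK_L$.
\end{proof}
We now replace the six relations by a single symmetric one, using the replacement technique with a rigid graph \cite[Chapter~4]{hell2004}.
\begin{fact}[{\cite{koubek1984}, see also \cite[Chapter~4]{hell2004}}]\label{fact:rigid}
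    With probability tending to $1$ as $m\to\infty$, the only endomorphism of a uniformly random loopless graph on $m$ vertices is the identity.
\end{fact}
The probability that some seven vertices of the random graph have no common neighbour is at most $\binom{m}{7}(1-2^{-7})^{m-7}$, which tends to $0$.
We can therefore fix a finite loopless graph $\cG$ whose only endomorphism is the identity and in which every set of at most seven vertices has a common neighbour.
This graph is connected and contains a clique of size eight.
We partition such a clique into tuples $\bar{g}_R$, one for each $R\in\tau$, where the length of $\bar{g}_R$ is the arity of $R$.
\begin{definition}
    For a finite graph $\cX$, let $\cX^\downarrow$ be the $\tau$-structure on $X$ in which each $R\in\tau$ is interpreted as $\{f(\bar{g}_R)\mid f\in\Hom(\cG,\cX)\}$.
    Let $\fG_L$ be the class of finite graphs $\cX$ with $\cX^\downarrow\in\fK_L$.

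    For a finite $\tau$-structure $\cA$, let $\cA^\uparrow$ be the graph obtained from the set $A$ by attaching, for every $R\in\tau$ and every $\bar{a}\in R^\cA$, a fresh copy of $\cG$ in which $\bar{g}_R$ is identified with $\bar{a}$.
\end{definition}
\begin{lemma}\label{lem:replacement}
    Let $\cA$ be a finite $\tau$-structure such that the digraph $(A,{\Succ}\cup E)$ is $3$-colourable.
    Then $\cA\in\fK_L$ iff $\cA^\uparrow\in\fG_L$.
\end{lemma}
\begin{proof}
    The graph $\cA^\uparrow$ has no loops.
    Call its vertices outside $A$ \emph{new}.
    A new vertex belongs to exactly one attached copy of $\cG$, and so do all edges at this vertex.
    Each copy is an induced subgraph, because it has either one vertex in $A$ or two that are adjacent within the copy.

    Let $f\in\Hom(\cG,\cA^\uparrow)$.
    The subgraph induced by $A$ is $3$-colourable and $\cG$ is not, so there is $u\in G$ such that $f(u)$ is a new vertex of some copy $\cG'$.
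    Given any $v\in G$, choose a triangle in $\cG$ all of whose vertices are neighbours of both $u$ and $v$.
    Then $f$ maps this triangle injectively into $\cG'$, and hence sends one of its vertices to a new vertex of $\cG'$.
    It follows that $f(v)$ lies in $\cG'$.
    Thus, $f$ maps $\cG$ into $\cG'$, and by the choice of $\cG$ it is the canonical isomorphism onto this copy.

    Since the tuples $\bar{g}_R$ are pairwise disjoint, $(\cA^\uparrow)^\downarrow$ is therefore the disjoint union of $\cA$ and a structure $\cB$ on the new vertices in which each element occurs at most once among all tuples of all relations.
    The structure $\cB$ has no run of positive length and so belongs to $\fK_L$.
    The claim follows from Proposition~\ref{prop:locality}.
\end{proof}
\begin{proposition}\label{prop:finite_index}
    The class $\fG_L$ is closed under inverse homomorphisms and disjoint unions, and it has finite index.
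\end{proposition}
\begin{proof}
    Every homomorphism $\cX\to\cY$ is a homomorphism $\cX^\downarrow\to\cY^\downarrow$.
    Since $\cG$ is connected, the operation $\downarrow$ commutes with disjoint unions.
    So the closure properties follow from Proposition~\ref{prop:locality}.

    Fix $n\in\mathbb{N}$.
    The \emph{profile} $\pi(\cY)$ of an $n$-pointed graph $\cY$ is the set of isomorphism types of those of its $n$-pointed induced subgraphs that consist of the distinguished vertices and at most $|G|$ further vertices.
    There are finitely many profiles.

    Let $\cX$ and $\cY$ be $n$-pointed, let $\cA\coloneqq(\cX\oplus\cY)^\downarrow$, and let $X^*$ and $Y^*$ be the images of $X$ and $Y$ in $A$.
    The profile of $\cY$ determines the equalities among its distinguished vertices, and hence determines $X^*$ as a quotient of $X$.
    Moreover, every homomorphism $\cG\to\cX\oplus\cY$ takes values in an induced subgraph $\cX\oplus\cY_0$, where $\cY_0$ is one of the subgraphs recorded in $\pi(\cY)$.
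    Hence, up to isomorphism $\cA|_{X^*}$ depends only on $\cX$ and $\pi(\cY)$; we denote it by $\cX[\pi(\cY)]$.
    Symmetrically, $\cA|_{Y^*}\cong\cY[\pi(\cX)]$.

    Because $\bar{g}_E$ is an edge of $\cG$, every pair in $E^\cA$ is an edge of $\cX\oplus\cY$.
    So $(X^*,Y^*)$ is a separation of $\cA$ of order at most $n$.
    The relations of $\cA$ are defined in $\cX\oplus\cY$ by fixed first-order formulas.
    By Lemma~\ref{lem:mso} there is thus an MSO sentence $\phi_n$, independent of $\cX$ and $\cY$, that holds in $\cX\oplus\cY$ iff $\cA$ is $k$-good for all $k\leq n$.
    Proposition~\ref{prop:locality} now reads
    \[\cX\oplus\cY\in\fG_L\iff\cX[\pi(\cY)]\in\fK_L\text{ and }\cY[\pi(\cX)]\in\fK_L\text{ and }\cX\oplus\cY\models\phi_n.\]
    Therefore, $\Ext(\cX)$ is determined by the profile $\pi(\cX)$, the set of profiles $\rho$ with $\cX[\rho]\in\fK_L$, and the class of $\cX$ in Fact~\ref{fact:composition} for the quantifier rank of $\phi_n$.
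    Each of these takes finitely many values.
\end{proof}

\section{Non-dichotomy}\label{sec:main}
All ingredients of the main theorem are now available.
\begin{theorem}\label{thm:main}
    For every $L\subseteq\{0,1\}^*$ there is a countably infinite, $\omega$-categorical, loopless graph $\cM$ such that
    \[\Csp(\cM)\equiv_m L^\wedge.\]
    In particular, $\Csp(\cM)$ and $L$ are polynomial-time Turing equivalent.
    Moreover, $\cM$ can be chosen such that all orbits of tuples are pp-definable.
\end{theorem}
\begin{proof}
    Prefixing each word of $L$ with eight zeros does not change the many-one degree of $L^\wedge$, so we assume that all words in $L$ have length at least $8$.
    A single vertex without a loop belongs to $\fG_L$.
    By Propositions~\ref{prop:template} and~\ref{prop:finite_index} there is a finite or countably infinite graph $\cM$ whose satisfiable instances are the members of $\fG_L$ and which has, for each $n$, finitely many orbits of $n$-tuples, all of them pp-definable.

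    If $\cX$ is a single vertex with a loop, then all relations of $\cX^\downarrow$ are full, so its domain is $0$-tight but not $1$-graded.
    Hence, $\cX\notin\fG_L$ and $\cM$ is loopless.

    Suppose for contradiction that $\cM$ is finite, so that $\cM^\downarrow\in\fK_L$.
    Choose $k\geq 3$ with $2^k>|M|$ and a word $w$ of length $2^k$, and let $\cA$ be $\cT_w$ with the relation $\Last$ made empty.
    No subset of $A$ spells a word and all subsets are $j$-graded for all $j$, so $\cA\in\fK_L$.
    By Lemma~\ref{lem:replacement} we have $\cA^\uparrow\to\cM$, and hence $\cA\to(\cA^\uparrow)^\downarrow\to\cM^\downarrow$.
    Tightness does not involve $\Last$, so by Lemmas~\ref{lem:words} and~\ref{lem:images} the image of $A$ is $k$-tight.
    By \eqref{eq:grad} it is also $k$-graded, which contradicts Observation~\ref{obs:size}.
    Thus, $\cM$ is infinite and $\omega$-categorical.

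    Since $\cG$ is fixed, $\cX^\downarrow$ is computable from $\cX$ in polynomial time, and Proposition~\ref{prop:upper_bound} gives $\Csp(\cM)\leq_m L^\wedge$.
    Conversely, we map a list $w_1\#\dots w_m\#$ of words of length at least $8$ to the disjoint union of an isolated vertex and the graphs $\cT_{w_1}^\uparrow,\dots,\cT_{w_m}^\uparrow$, and we map every other string to a loop.
    Each $\cT_{w_i}$ is $3$-coloured by the residues modulo $3$.
    By Lemmas~\ref{lem:words} and~\ref{lem:replacement}, this shows $L^\wedge\leq_m\Csp(\cM)$.
\end{proof}
The passage from $L$ to $L^\wedge$ cannot be avoided, whatever template one uses.
So the theorem determines the many-one degrees of $\omega$-categorical CSPs exactly.
\begin{corollary}\label{cor:degrees}
    For $\emptyset\subsetneq L\subsetneq\{0,1\}^*$ the following are equivalent.
    \begin{enumerate}
        \item\label{item:categorical} $L\equiv_m\Csp(\cM)$ for some $\omega$-categorical graph $\cM$.
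        \item\label{item:arbitrary} $L\equiv_m\Csp(\cM)$ for some structure $\cM$ with a finite relational signature.
        \item\label{item:conjunction} $L^\wedge\leq_m L$.
    \end{enumerate}
\end{corollary}
\begin{proof}
    Item~\ref{item:categorical} is a special case of Item~\ref{item:arbitrary}.
    A disjoint union of instances is satisfiable iff each of them is, so Item~\ref{item:arbitrary} implies Item~\ref{item:conjunction}.
    Since $L\leq_m L^\wedge$ always holds, Item~\ref{item:conjunction} implies Item~\ref{item:categorical} by Theorem~\ref{thm:main}.
\end{proof}
Item~\ref{item:conjunction} holds for the complete problems of every complexity class that is closed under $L\mapsto L^\wedge$.
This recovers the existence of complete $\omega$-categorical CSPs at all levels of the polynomial hierarchy \cite{guzman2026}, and it equally gives complete ones for $\oplus\Ptime$ and $\exists\mathbb{R}$.
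Finally, we answer \cite[Question~1]{spiess2026}.
\begin{corollary}\label{cor:intermediate}
    If $\Ptime\neq\Np$, then there is an $\omega$-categorical graph whose CSP is in $\Np\setminus\Ptime$ and is not $\Np$-hard, even under polynomial-time Turing reductions.
\end{corollary}
\begin{proof}
    Ladner \cite{ladner1975} proved that if $\Ptime\neq\Np$, then some $L\in\Np\setminus\Ptime$ is not $\Np$-hard under polynomial-time Turing reductions.
    Let $\cM$ be the graph given by Theorem~\ref{thm:main}.
    Guessing a certificate for each word of a list shows that $L^\wedge\in\Np$, and hence $\Csp(\cM)\in\Np$.
    The other two assertions hold because $\Csp(\cM)$ is polynomial-time Turing equivalent to $L$.
\end{proof}
\begin{remark}
    Since its orbits are pp-definable, the graph constructed for Corollary~\ref{cor:intermediate} is a model-complete core.
    Barto and Pinsker \cite{barto2020} showed that an $\omega$-categorical model-complete core with a finite signature has an $\Np$-hard CSP or has polymorphisms $u$, $v$ and $s$ satisfying the pseudo-Siggers identity
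    \[u(s(x,y,x,z,y,z))=v(s(y,x,z,x,z,y)).\]
    Within the scope of the Bodirsky--Pinsker conjecture, this identity is expected to imply tractability.
    Unless $\Ptime=\Np$, our graph shows that it does not do so for $\omega$-categorical templates in general, even when the CSP is known to be in $\Np$.
\end{remark}

\end{document}
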